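# Vector fields on a differentiable stack are the derivations of its functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** To every Lie groupoid $G$ we associate a strict dg Lie–Rinehart algebra $(\mathcal O(G),\mathcal T(G))$, which is Morita invariant up to quasi-isomorphism. It computes the differentiable cohomology and the deformation cohomology of $G$ in all degrees. Its anchor is a quasi-isomorphism from $\mathcal T(G)$ to the dg Lie algebra of all derivations of $\mathcal O(G)$. The structures of Herrera-Carmona, Ortiz and Waldron are its two-term truncations. As a consequence, the deformation complex of a Lie groupoid carries a Morita invariant $L_\infty$-structure, whose bracket obstructs deformations.

## 1. Introduction

Let $G\rightrightarrows M$ be a Lie groupoid with Lie algebroid $A$. As in [HOW], all manifolds are Hausdorff and paracompact. Their components may have different dimensions.

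### Known results

Building on Hepworth [He], Berwick-Evans and Lerman [BL] and Ortiz and Waldron [OW] showed that the two-term dg Lie algebra (dgla) of multiplicative vector fields
$$\mathfrak X_m^\bullet(G)=\big(\Gamma(A)\to\mathfrak X_m(G)\big)$$
is Morita invariant. The main theorem of Herrera-Carmona, Ortiz and Waldron [HOW] says that this dgla acts, Morita invariantly, on the two-term complex of multiplicative functions
$$C_m^\bullet(G)=\big(C^\infty(M)\to C_m^\infty(G)\big),$$
and that its cohomology is a graded Lie–Rinehart algebra over $C^\infty(M)^G$.

That theorem has three limitations. Both complexes are truncated. The Lie–Rinehart structure is given on cohomology, and only over functions of degree zero. Finally, the anchor to $\operatorname{Der}(C^\infty(M)^G)$ is in general neither injective nor surjective [HOW, §9].

The untruncated complexes are the differentiable complex $C(G)$ [Cr] and the deformation complex $C_{\rm def}(G)$ of Crainic, Mestre and Struchiner [CMS]. Their cohomologies $H_d(G)$ and $H_{\rm def}(G)$ are Morita invariant, and the second is a module over the first. Kosmeijer and Posthuma [KP] map $C^{\ge1}_{\rm def}(G)$ to the Hochschild complex of the convolution algebra.

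For a Lie algebroid, the deformation complex is the dgla $\operatorname{Der}C(A)$ of derivations of the Chevalley–Eilenberg algebra [CM]. Finding the corresponding dgla or $L_\infty$-structure on $C_{\rm def}(G)$ is recorded as an open problem, even for Lie groups, by La Pastina [LP] and by Aintablian and Blohmann [AB]. Derived geometry produces Lie structures of this general kind [Pr, BMNS], but I know of no earlier solution of that problem.

### New results

A *dg Lie–Rinehart algebra* consists of a commutative dg algebra $\mathcal O$, a dgla $\mathcal T$ that is a dg $\mathcal O$-module, and an $\mathcal O$-linear dgla morphism $\mathcal T\to\operatorname{Der}\mathcal O$, the *anchor*, such that
$$[\xi,f\zeta]=\xi(f)\zeta+(-1)^{|\xi||f|}f[\xi,\zeta].$$
Here $\operatorname{Der}$ denotes all graded $\mathbb R$-linear derivations, with no continuity or locality assumption. A morphism is a pair of maps $\mathcal O\to\mathcal O'$, $\mathcal T\to\mathcal T'$ preserving all operations.

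**Theorem 1.** To every Lie groupoid $G$ there is associated, without choices, a dg Lie–Rinehart algebra $(\mathcal O,\mathcal T)=(\mathcal O(G),\mathcal T(G))$ with the following properties.

**(a) Vector fields are derivations.** The anchor $\mathcal T\to\operatorname{Der}\mathcal O$ is an injective quasi-isomorphism.

**(b) Cohomology.** There are explicit quasi-isomorphisms $\Psi:\mathcal O\to C(G)$ and $\Phi:\mathcal T\to C_{\rm def}(G)[1]$. On cohomology they preserve the product and the module structure.

**(c) Morita invariance.** Morita equivalent groupoids give dg Lie–Rinehart algebras joined by a zigzag of quasi-isomorphisms.

**(d) Truncation.** There are chain maps $\mathfrak X_m^\bullet(G)\to\mathcal T$ and $C_m^\bullet(G)\to\mathcal O$ that strictly preserve the bracket, the action and the $C^\infty(M)^G$-module structure of [HOW]. They induce isomorphisms on $H^k$ for $k\le0$ and $k\le1$, respectively.

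**(e) Differentiation.** There is a morphism of dg Lie–Rinehart algebras $\operatorname{res}:(\mathcal O,\mathcal T)\to(C(A),\operatorname{Der}C(A))$ extending the van Est maps of [HOW]. If the source fibres are $\ell$-connected, then $H^k(\mathcal T)\to H^k(\operatorname{Der}C(A))$ is an isomorphism for $k<\ell$.

By (d), the main theorem of [HOW] is the truncation of Theorem 1. Part (a) extends the identity $\mathfrak X(M)=\operatorname{Der}C^\infty(M)$ to every Lie groupoid, including the counterexamples in [HOW].

Part (a) depends on the particular algebra $\mathcal O(G)$, and not only on its quasi-isomorphism type. For example, $\mathcal O(G)$ is quasi-isomorphic to $\mathbb R$ for both the circle group and the trivial group, although their deformation cohomologies differ.

**Corollary 2.** The complex $C_{\rm def}(G)[1]$ carries an $L_\infty$-structure that is $L_\infty$-quasi-isomorphic to $\operatorname{Der}\mathcal O(G)$. Its cohomology $H^{\bullet+1}_{\rm def}(G)$ is a graded Lie–Rinehart algebra over the whole of $H_d^\bullet(G)$. Up to quasi-isomorphism and isomorphism respectively, both structures depend only on the stack presented by $G$.

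*Proof.* A quasi-isomorphism of complexes of vector spaces is a homotopy equivalence. Apply homotopy transfer [LV, §10.3] to $\Phi$, and use Theorem 1(a)–(c). ∎

**Theorem 3.** Every smooth deformation of $G$ gives a Maurer–Cartan element of $\hbar\mathcal T(G)[[\hbar]]$ whose first-order term represents the deformation class $\kappa\in H^2_{\rm def}(G)$ of [CMS]. In particular, $[\kappa,\kappa]=0$ in $H^3_{\rm def}(G)$.

This obstruction can be nonzero (§8). We do not prove a converse to Theorem 3.

The construction combines three existing ideas: Dupont's simplicial forms [Du], the control conditions of Thom–Mather theory as applied to forms by Verona [Ve], and the thickening of a nerve to a simplicial dg manifold [Me, Pr]. The local contraction in Lemma 5 is the one used by Sparano and Vitagliano [SV].

## 2. The construction

We take $A=\ker ds|_M$. Write $\overrightarrow a(g)=dR_g(a)$ for $a\in A_{t(g)}$, and $\overleftarrow a(g)=dL_g\,di(a)$ for $a\in A_{s(g)}$.

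### The nerve and its algebroids

Let $[n]=\{0,\dots,n\}$. A point of the nerve $G_n$ is a family of arrows $g_{ij}:x_j\to x_i$, for $i,j\in[n]$, with $g_{ij}g_{jk}=g_{ik}$.

We identify a nonempty subset $I\subset[n]$ with $[|I|-1]$ by its order. A subscript $I$ therefore means the subscript $|I|-1$. Let $p_I:G_n\to G_I$ be the projection, and put $d_i=p_{[n]\setminus\{i\}}$.

The groupoid $G^{n+1}$ acts on $G_n$ by $g_{ij}\mapsto h_ig_{ij}h_j^{-1}$. The Lie algebroid of this action is
$$A_n=\bigoplus_{i=0}^n x_i^*A,\qquad dg_{ij}(\rho(a))=\overrightarrow{a_i}+\overleftarrow{a_j}.$$
The projections $A_n\to A_I$ are Lie algebroid morphisms.

For any $v\in[n]$, the arrows $(g_{jv})_{j\ne v}$ identify $G_n$ with the $n$-fold fibre product of $s:G\to M$. Taking $v\in I$ shows that the anchor restricts to an isomorphism
$$\rho_I:\ \bigoplus_{j\notin I}x_j^*A\ \xrightarrow{\ \cong\ }\ \ker dp_I. \tag{1}$$

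Put $Z_n=\Delta^n\times G_n$, with interior $Z_n^\circ$ and boundary $\partial Z_n$. Let $u_0,\dots,u_n$ be the barycentric coordinates. Let $\mathcal C_n$ be the sheaf of Chevalley–Eilenberg algebras of the product algebroid $T\Delta^n\times A_n$ over $Z_n$. Its differential is $Q=d+d_{A_n}$, where $d$ is the de Rham differential along $\Delta^n$.

On the open set where $u_I:=\sum_{i\in I}u_i>0$, define
$$\pi_I(u,g)=\big((u_i/u_I)_{i\in I},\ p_Ig\big)\in Z_I .$$
This map is covered by a Lie algebroid morphism, so it gives a pullback $\pi_I^*$ that commutes with $Q$. For $J\subset I$ we have $\pi_J\pi_I=\pi_J$.

The *support* of $z=(u,g)$ is $S(z)=\{i:u_i>0\}$. Call $I$ *admissible at $z$* if $S(z)\subset I\subsetneq[n]$. Admissible sets exist only at boundary points.

### Coordinates and vector fields

*Coordinates* for $\mathcal C_n$ consist of local coordinates on $Z_n$, in degree 0, and a local frame of $T^*\Delta^n\oplus A_n^*$, in degree 1. A *vector field* is a graded derivation of the sheaf $\mathcal C_n$. By Hadamard's lemma, a vector field is locally determined by its values on coordinates, and these values may be prescribed freely.

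A vector field $\xi$ is:

- *$\Delta$-linear* if it kills all $u_i$ and $du_i$;
- *$I$-related* to a vector field $\xi'$ on $Z_I$ if $\xi\pi_I^*=\pi_I^*\xi'$;
- *$I$-vertical* if it is $I$-related to $0$.

Fix $z\in Z_n$ and $v\in S(z)$. Let $y_v$ consist of coordinates on $M$ near $x_v$ and a frame of $A^*$, both pulled back by $x_v$. For $j\neq v$, let $w_j$ consist of $u_j/u_v$ and of functions of $g_{jv}$ that are coordinates along the source fibres. Put $y_j=(w_j,Qw_j)$.

By (1), $(y_0,\dots,y_n)$ is a coordinate system near $z$. For every $I\ni v$, the subsystem $(y_j)_{j\in I}$ is the pullback of a coordinate system on $Z_I$. We call these coordinates *adapted*.

**Definition.** In each degree:

- $\mathcal O(G)$ consists of the families $f=(f_n)_{n\ge0}$, with $f_n\in\mathcal C_n(Z_n)$, such that $f_n=\pi_I^*f_I$ near $z$ whenever $I$ is admissible at $z\in Z_n$.
- $\mathcal T(G)$ consists of the families $\xi=(\xi_n)_{n\ge0}$ of $\Delta$-linear vector fields on $Z_n$ such that $\xi_n$ is $I$-related to $\xi_I$ near $z$ whenever $I$ is admissible at $z\in Z_n$.

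For $\mathcal O$ it suffices to impose the condition for $I=S(z)$, since $\pi_{S(z)}\pi_I=\pi_{S(z)}$.

The conditions are preserved by the componentwise operations $ff'$, $Qf$, $f\xi$, $\xi(f)$, $[\xi,\zeta]$ and $[Q,\xi]$. Hence $(\mathcal O,\mathcal T)$ is a dg Lie–Rinehart algebra, with differentials $Q$ and $[Q,-]$.

## 3. Auxiliary complexes and the skeletal filtration

### Vector fields on the interiors

Let $\mathcal D$ consist of the families $(D_n)$ of vector fields on $Z_n^\circ$, not necessarily $\Delta$-linear, with the following property: every $z\in\partial Z_n$ has a neighbourhood $U$ such that $D_n$ is $S(z)$-related to $D_{S(z)}$ on $U\cap Z_n^\circ$. This is a dgla containing $\mathcal T$.

### Weights

Give $\Lambda T^*\Delta^n\otimes\Lambda^qA_n^*$ *weight* $q$. Filtering $\mathcal O$ by weight gives graded pieces $\mathcal O_q$, which consist of the families of weight $q$ with differential $d$.

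Let $\mathcal T_{\ge q}\subset\mathcal T$ be the subcomplex of families taking values in weights $\ge q$. Both weight filtrations are finite in each degree.

For $\xi\in\mathcal T_{\ge q}$ of degree $k$, define $\sigma_n$ and $\eta_n$ by the following congruences modulo weights $>q$:
$$\xi_n(f)\equiv\sigma_n(f),\qquad \xi_n(\theta)\equiv(-1)^{k+1}\langle\eta_n,\theta\rangle\qquad\big(f\in C^\infty(G_n),\ \theta\in\Gamma(A_n^*)\big).$$
Thus $\sigma_n$ is a $(k-q)$-form along $\Delta^n$ with values in $\Lambda^qA_n^*\otimes TG_n$. Likewise $\eta_n$ is a $(k-q+1)$-form with values in $\Lambda^qA_n^*\otimes A_n$. Near $z$, for $I$ admissible at $z$, they satisfy
$$dp_I(\sigma_n)=\pi_I^*\sigma_I,\qquad p_I(\eta_n)=\pi_I^*\eta_I . \tag{2}$$

Let $E_q$ be the space of all families of pairs satisfying (2). Evaluating $[Q,\xi]$ on $f$ and on $\theta$ shows that the induced differential is
$$(\sigma,\eta)\longmapsto(d\sigma+\rho\eta,\,-d\eta).$$

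The map $\mathcal T_{\ge q}\to E_q$ has kernel $\mathcal T_{\ge q+1}$. It is also surjective. Indeed, a connection $\nabla$ on $A$ induces connections on the $A_n$ compatible with all projections, and a lift of $(\sigma,\eta)$ is given by
$$\xi_n(f)=\sigma_n(f),\qquad \xi_n(\theta)=\nabla_{\sigma_n}\theta+(-1)^{k+1}\langle\eta_n,\theta\rangle. \tag{3}$$
So $\mathcal T_{\ge q}/\mathcal T_{\ge q+1}=E_q$.

### Three lemmas

**Lemma 4 (extension).** For each of $\mathcal O,\mathcal O_q,\mathcal T,E_q,\mathcal D$, a family defined for $n<m$ and satisfying the defining conditions extends to $n=m$, and hence to all $n$.

*Proof.* First consider $\mathcal O$ and $\mathcal T$. Let $z\in\partial Z_m$ and $S=S(z)$. We construct a local solution that satisfies, throughout a neighbourhood $U_z$, the conditions for all $I$ admissible at $z$.

For $\mathcal O$, take $\pi_S^*f_S$. For $\mathcal T$, use adapted coordinates with $v\in S$ and set
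$$\xi(y_j)=\begin{cases}\pi_{S\cup\{j\}}^*\,\xi_{S\cup\{j\}}(y_j)&\text{if }S\cup\{j\}\ne[m],\\ 0&\text{otherwise.}\end{cases}$$
This vector field is $\Delta$-linear. If $I$ is admissible and $j\in I$, then $\xi_I$ is related to $\xi_{S\cup\{j\}}$ near $\pi_I(z)$. Therefore $\xi(y_j)=\pi_I^*\xi_I(y_j)$ near $z$, as required.

Shrink $U_z$ so that $S(z')\supset S$ for all $z'\in U_z$. Every set admissible at $z'$ is then admissible at $z$. Patch the local solutions, together with $0$ on $Z_m^\circ$, by a locally finite partition of unity. The conditions are local and affine, so the result satisfies them.

This construction preserves weight $q$ for functions, and it preserves the condition that vector fields take values in weights $\geq q$. That settles $\mathcal O_q$ and, after lifting by (3), also $E_q$.

For $\mathcal D$, choose for each $i$ a vector field $\widetilde D_i$ on $Z_m^\circ$ that is $([m]\setminus\{i\})$-related to $D_{m-1}$. Such lifts exist in adapted coordinates and can be patched. Choose a partition of unity $(\mu_i)$ on the open simplex subordinate to the sets $\{u_i<2\min_ju_j\}$, and put $D_m=\sum_i\mu_i\widetilde D_i$. Near a boundary point $z$, only indices $i\notin S(z)$ contribute. For these, $\widetilde D_i$ is $S(z)$-related to $D_{S(z)}$ near $z$, because $D_{m-1}$ is so near $\pi_{[m]\setminus\{i\}}(z)$. ∎

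In each of these complexes, let $F^m$ be the subcomplex of families that vanish for $n<m$. Each complex is the inverse limit of its quotients by the $F^m$. We will use the standard comparison principle for such complete filtrations: *a filtered map that is a quasi-isomorphism on every $\operatorname{gr}^m=F^m/F^{m+1}$ is a quasi-isomorphism.* It follows from the five lemma and the Milnor exact sequence.

By Lemma 4, $\operatorname{gr}^m$ consists of all objects at level $m$ that are compatible with the zero family at lower levels. Let $\operatorname{gr}^m_c\subset\operatorname{gr}^m$ be the subcomplex of objects vanishing near $\partial Z_m$. For $\mathcal O_q$ the two coincide.

**Lemma 5 (boundary contraction).** For $\mathcal T$, $\mathcal D$ and $E_q$, the inclusion $\operatorname{gr}^m_c\subset\operatorname{gr}^m$ is a quasi-isomorphism.

*Proof.* Let $\xi$ be a local $I$-vertical vector field of degree $k$. There is a unique $I$-vertical vector field $h_I\xi$ of degree $k-1$ such that
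$$(h_I\xi)(f)=0,\qquad (h_I\xi)(Qf)=(-1)^k\xi(f) \tag{4}$$
for all functions $f$ of degree 0. To see this, use adapted coordinates with $v\in I$ and impose (4) on the $w_j$ with $j\notin I$. The chain rule then gives (4) for all $f$. Evaluating on $f$ and $Qf$ gives
$$[Q,h_I\xi]+h_I[Q,\xi]=\xi .$$
By (4), $h_I$ preserves $\Delta$-linearity. By uniqueness, $h_J\xi=h_I\xi$ on the domain of $\pi_J$ whenever $J\subset I$ and $\xi$ is $I$-vertical.

For a pair that is $I$-vertical, meaning $dp_I\sigma=0$ and $p_I\eta=0$, put $h_I(\sigma,\eta)=(0,\rho_I^{-1}\sigma)$. This is also a contraction, with the same compatibility for $J\subset I$.

Now let $\xi\in\operatorname{gr}^m$. For each $z\in\partial Z_m$, choose a neighbourhood $U_z$ on which the verticality conditions at $z$ hold, and on which $u_i>u_j$ for all $i\in S(z)$ and $j\notin S(z)$. If $U_z$ meets $U_{z'}$, these inequalities force one of $S(z)$, $S(z')$ to contain the other.

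The local objects $h_{S(z)}\xi$ therefore glue on $U=\bigcup_z U_z$, or on $U\cap Z_m^\circ$ in the case of $\mathcal D$. The result satisfies the same verticality conditions as $\xi$. Multiply it by a cutoff function that is supported in $U$ and equals 1 near $\partial Z_m$.

An element of $\operatorname{gr}^m/\operatorname{gr}^m_c$ is determined by its germs at boundary points. So the class obtained is independent of the choices, and this construction is a contracting homotopy of $\operatorname{gr}^m/\operatorname{gr}^m_c$. ∎

**Lemma 6.** Let $V\to G_m$ be a vector bundle. Consider the complex of $V$-valued forms along $\Delta^m$ on $Z_m$ that vanish near $\partial Z_m$. Integration over $\Delta^m$ is a quasi-isomorphism from this complex to $\Gamma(V)$, placed in degree $m$.

*Proof.* Identify the open simplex with $\mathbb R^m$. Vanishing near $\partial Z_m$ means having support proper over $G_m$. The homotopy operators of the compactly supported Poincaré lemma [BT, §4] preserve this condition, and they preserve smooth dependence on parameters. ∎

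## 4. Derivations: proof of Theorem 1(a)

Let $D\in\mathcal D$ and $f\in\mathcal O$. Near a boundary point $z$ with support $S$, the section $D_nf_n$ agrees on $Z_n^\circ$ with $\pi_S^*(D_Sf_S)$. The latter is smooth near $z$, because $\pi_S(z)\in Z_S^\circ$. So the sections $D_nf_n$ extend uniquely to an element of $\mathcal O$. This defines a dgla morphism $\mathcal D\to\operatorname{Der}\mathcal O$ extending the anchor.

**Proposition 7.** The map $\mathcal D\to\operatorname{Der}\mathcal O$ is an isomorphism.

*Proof.* By Lemma 4, every section of $\mathcal C_n$ with compact support in $Z_n^\circ$ is the component $f_n$ of some $f\in\mathcal O$. Hence every germ at an interior point comes from $\mathcal O$. This proves injectivity.

Let $D$ be a homogeneous derivation of $\mathcal O$. We first show that it is local. Suppose that $f_n$ vanishes near $p\in Z_n^\circ$. We construct $\chi\in\mathcal O^0$ with $\chi f=0$ and $\chi_n=1$ near $p$.

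Take $\chi_m=0$ for $m<n$. Let $\chi_n$ be a bump function at $p$, compactly supported in $Z_n^\circ$, with $\chi_nf_n=0$. For $m>n$, extend as in Lemma 4, choosing each $U_z$ so small that $f_m=\pi_S^*f_S$ on it. By induction, each local solution satisfies
$$(\pi_S^*\chi_S)\,f_m=\pi_S^*(\chi_Sf_S)=0,$$
and so $\chi_mf_m=0$.

Now $0=D(\chi f)=(D\chi)f+\chi\,Df$ shows that $(Df)_n$ vanishes near $p$. Thus the germ of $(Df)_n$ at an interior point depends only on the germ of $f_n$. Since all germs occur, there is a unique vector field $D_n$ on $Z_n^\circ$ with $D_nf_n=(Df)_n$ for all $f$.

Finally, let $z\in\partial Z_n$ have support $S$. Choose finitely many $f^a\in\mathcal O$ whose components $f^a_S$ are coordinates near $\pi_S(z)$. At interior points near $z$ we have
$$D_n\pi_S^*f_S^a=D_nf_n^a=(Df^a)_n=\pi_S^*(Df^a)_S=\pi_S^*D_Sf^a_S .$$
So $D_n$ is $S$-related to $D_S$ there. Hence $(D_n)$ lies in $\mathcal D$, and it induces $D$. ∎

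It remains to show that $\mathcal T\subset\mathcal D$ is a quasi-isomorphism. By Lemma 5 and the comparison principle, it suffices to show that $\operatorname{gr}^m_c\mathcal D/\operatorname{gr}^m_c\mathcal T$ is acyclic.

An element $\xi$ of this quotient is given by its values on $u_i$ and $du_i$, for $1\le i\le m$. These values are arbitrary sections of the appropriate degrees that vanish near the boundary. As in (4), the formulas
$$(h\xi)(u_i)=0,\qquad(h\xi)(du_i)=(-1)^{|\xi|}\xi(u_i)$$
define a contracting homotopy. This proves (a). ∎

## 5. Cohomology: proof of Theorem 1(b)

### Cochains with coefficients

Let $C_q^n=\Gamma(G_n,\Lambda^qA_n^*)$, with differential $\sum_i(-1)^id_i^*$. Thus $C_0=C(G)$.

Let $B_q^0=\Gamma(\Lambda^qA^*\otimes A)$. For $n\ge1$, let $B_q^n$ consist of the sections $c$ of $\Lambda^qA_n^*\otimes g_{01}^*TG$ that are *projectable*. This means that $ds\circ c=d_0^*s_c$ for some section $s_c$ of $\Lambda^qA_{n-1}^*\otimes x_0^*TM$. With $\bar m(g,h)=gh^{-1}$, put
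$$\partial c=d\bar m(d_1^*c,\,d_0^*c)+\sum_{i=2}^{n+1}(-1)^{i-1}d_i^*c. \tag{5}$$

If $s_c=0$, then $c=\overrightarrow a$ for a section $a$ of $\Lambda^qA_n^*\otimes x_0^*A$, and (5) becomes
$$\partial\overrightarrow a=\overleftarrow{d_0^*a}+\sum_{i=1}^{n+1}(-1)^{i-1}\,\overrightarrow{d_i^*a}. \tag{6}$$
For $n=0$ we write $\overrightarrow a$ for the cochain $a$ itself, put $s_a=0$, and define $\partial$ by (6).

The complex $B_0$ is $C_{\rm def}(G)$. The differential $\delta$ of [CMS, Definition 2.1] equals $\partial$ in degree 0 and $-\partial$ in positive degrees, so the cocycles and coboundaries are the same. We use $\partial$. The computation in [CMS, Lemma 2.2], in which the coefficients play no role, shows that every $B_q$ is a complex.

### The comparison maps

If $f\in\mathcal O_q$ has form degree $n$, put $\Psi_q(f)=\int_{\Delta^n}f_n$. If $(\sigma,\eta)\in E_q$ has form degrees $(n-1,n)$, put
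$$\Phi_q(\sigma,\eta)=b+\overrightarrow a,\qquad b=\int_{[1,\dots,n]}dg_{01}(\sigma_n),\qquad a=\int_{[0,\dots,n]}(\eta_n)_0 . \tag{7}$$
Here square brackets denote oriented faces of $\Delta^n$, and $(\eta_n)_i$ is the component in $x_i^*A$. We take $b=0$ when $n=0$. By (2), the cochain $c=\Phi_q(\sigma,\eta)$ is projectable, with
$$s_c=\int_{\Delta^{n-1}}dx_0(\sigma_{n-1}). \tag{8}$$

**Proposition 8.** Up to a shift of degree, $\Psi_q:\mathcal O_q\to C_q$ and $\Phi_q:E_q\to B_q$ are quasi-isomorphisms.

*Proof.* The map $\Psi_q$ is a chain map by Stokes' theorem. Filter $C_q$ by $n$. Then $\operatorname{gr}^m\Psi_q$ is the quasi-isomorphism of Lemma 6, and the comparison principle applies.

For $\Phi_q$ we compute on $G_{n+1}$. Stokes' theorem, (2) and the identity $g_{01}=\bar m(g_{02},g_{12})$ give
$$\int_{[1,\dots,n+1]}dg_{01}(d\sigma)=d\bar m(d_1^*b,d_0^*b)+\sum_{i=2}^{n+1}(-1)^{i-1}d_i^*b=\partial b.$$
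The first term comes from the face $[2,\dots,n+1]$. Similarly, put $a'=\int_{[1,\dots,n+1]}(\eta_{n+1})_0$. Then
$$\int_{[1,\dots,n+1]}dg_{01}(\rho\eta)=\overrightarrow{a'}+\overleftarrow{d_0^*a},\qquad
\int_{[0,\dots,n+1]}(-d\eta)_0=-a'+\sum_{i=1}^{n+1}(-1)^{i-1}d_i^*a .$$
In (7) the terms in $a'$ cancel, and (6) gives
$$\Phi_q(d\sigma+\rho\eta,-d\eta)=\partial b+\partial\overrightarrow a .$$
So $\Phi_q$ is a chain map.

Filter $B_q$ by
$$F^mB_q=\{c\in B_q^m:s_c=0\}\oplus\bigoplus_{n>m}B_q^n .$$
Since $s$ is a submersion, every section of $\Lambda^qA_m^*\otimes x_0^*TM$ occurs as some $s_c$. By (6), $\operatorname{gr}^mB_q$ is therefore the complex
$$\Gamma(\Lambda^qA_m^*\otimes x_0^*A)\xrightarrow{\ \rho\ }\Gamma(\Lambda^qA_m^*\otimes x_0^*TM). \tag{9}$$

By (7) and (8), $\Phi_q$ preserves the filtrations. On $\operatorname{gr}^m_cE_q$, the induced map is integration over $\Delta^m$, with values in
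$$\Gamma(\Lambda^qA_m^*\otimes A_m)\xrightarrow{\ \rho\ }\Gamma(\Lambda^qA_m^*\otimes TG_m),$$
followed by the projection onto (9) at the vertex 0.

Integration is a quasi-isomorphism by Lemma 6, applied to $\sigma$ and to $\eta$. The projection is surjective, and its kernel is acyclic by (1). Lemma 5 and the comparison principle finish the proof. ∎

**Lemma 9.** For $q>0$, the complexes $C_q$ and $B_q$ are acyclic.

*Proof.* Say that a monomial in $\Lambda^q(\bigoplus_i x_i^*A^*)$ has *type* $j$ if $j$ is the largest index occurring in it. The operator $d_i^*$ raises the type by one if $i\le j$, and preserves it if $i>j$.

Write $c=\sum_jc_j$ by type. Projectability says that $ds\circ c_0=0$ and that $ds\circ c_j=d_0^*(s_c)_{j-1}$ for $j\ge1$. So both $C_q^n$ and $B_q^n$ split by type. In type 0 we write $c_0=\overrightarrow a$ and regard $a$ as the cochain.

Filter by type; this filtration is finite in each degree. The graded piece of type $j$ lives in degrees $n\ge j$, and its coefficient bundle is pulled back from $G_{[j]}$. By (5) and (6), its differential is
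$$\sum_{i=j+1}^{n+1}(-1)^{i-1}d_i^* \tag{10}$$
for $B_q$, and the negative of this for $C_q$.

Let $e_j:G_n\to G_{n+1}$ repeat the vertex $j$. It commutes with the projection to $G_{[j]}$ and satisfies
$$d_{j+1}e_j=\mathrm{id},\qquad d_ie_j=e_jd_{i-1}\ \ (i>j+1),\qquad d_0e_j=e_{j-1}d_0\ \ (j\ge1). \tag{11}$$
The last identity shows that $e_j^*$ preserves projectability. The first two show that $(-1)^je_j^*$, taken to be zero in degree $j$, is a contracting homotopy for (10). ∎

Define $\Psi$ as the composite $\mathcal O\to\mathcal O_0\to C(G)$, and $\Phi$ as the composite $\mathcal T\to E_0\to C_{\rm def}(G)[1]$. By Proposition 8 and Lemma 9, the pieces $\mathcal O_q$ and $E_q$ are acyclic for $q>0$. The weight filtrations are finite in each degree, so $\Psi$ and $\Phi$ are quasi-isomorphisms.

### Products

The right action $\xi\cdot f=(-1)^{|\xi||f|}f\xi$ becomes $(\sigma,\eta)\cdot f=(\sigma\wedge f,\eta\wedge f)$ on $E_0$.

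Define $\overline{\mathcal O}$ and $\overline E$ like $\mathcal O_0$ and $E_0$, but with simplicial cochains on $\Delta^n$ in place of forms, and with compatibility required on the faces themselves. Let $R$ be integration over faces. Then $\Psi_0$ and $\Phi_0$ factor through $R$. The resulting maps $\overline\Psi$ and $\overline\Phi$ are chain maps by the computation in Proposition 8. The front-face/back-face formula for the cup product gives
$$\overline\Psi(y\cup y')=\overline\Psi(y)\cdot\overline\Psi(y'),\qquad\overline\Phi(x\cup y)=\overline\Phi(x)\cdot\overline\Psi(y),$$
where the products on the right are those of [CMS, §2].

By acyclic models, the diagonal of $\Delta^n$ and its Alexander–Whitney approximation are chain homotopic in $\Delta^n\times\Delta^n$, naturally for face inclusions. Integrating over this homotopy gives a natural chain homotopy $H$ between $\alpha\otimes\beta\mapsto R(\alpha\wedge\beta)$ and $\alpha\otimes\beta\mapsto R\alpha\cup R\beta$.

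Applied pointwise on $G_n$, $H$ shows that $\Psi$ is multiplicative on cohomology. The homotopy
$$(\sigma,\eta)\otimes f\longmapsto\big(H(\sigma\otimes f),\,-H(\eta\otimes f)\big)$$
does the same for $\Phi$ and the module structure. This proves (b). ∎

## 6. Morita invariance: proof of Theorem 1(c)

Let $P$ be a principal bibundle between $G\rightrightarrows M$ and $G'\rightrightarrows M'$. Form the linking groupoid
$$L=G\sqcup P\sqcup P^{-1}\sqcup G'\ \rightrightarrows\ M\sqcup M',$$
in which $P$ is the set of arrows from $M'$ to $M$.

Each $G_n$ is open and closed in $L_n$. Restriction is therefore a morphism of dg Lie–Rinehart algebras
$$(\mathcal O(L),\mathcal T(L))\to(\mathcal O(G),\mathcal T(G)),$$
and it commutes with $\Psi$ and $\Phi$. By (b) and symmetry, it suffices to show that the restrictions $C(L)\to C(G)$ and $C_{\rm def}(L)\to C_{\rm def}(G)$ are quasi-isomorphisms. This is a form of the Morita invariance in [Cr, CMS], and we prove it directly.

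Say that a simplex of $L_n\setminus G_n$ has *type* $j$ if $x_j$ is its last vertex in $M'$. The simplices of each type form an open and closed subset.

Both restrictions are surjective. Functions and sections of $A$ extend by zero. A deformation cochain $c$ of positive degree extends by any lift of $d_0^*s_c$ through $ds$ on the simplices of type 0, and by zero on the other types.

Both kernels split according to the type of the simplices on which a cochain is supported. For deformation cochains, this holds because $s_c$ vanishes on $G_{n-1}$, and because a simplex has type $j\ge1$ exactly when its face $d_0$ has type $j-1$. In particular, the component of type 0 has the form $\overrightarrow a$.

The operator $d_i^*$ never lowers the type, and it raises the type if $i\le j$. Filtering by type therefore gives the graded differential (10) again.

Choose local sections $b_\nu$ of the surjective submersion $s:P\to M'$, and a partition of unity $\varphi_\nu$ subordinate to their domains. Let $e_{j,\nu}$ insert a new vertex after $j$, with $g_{j+1,j}=b_\nu(x_j)$. These maps satisfy (11). Hence
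$$(-1)^j\sum_\nu\varphi_\nu(x_j)\,e_{j,\nu}^*$$
preserves projectability and contracts (10). Both kernels are acyclic, which proves (c). ∎

## 7. Truncation and differentiation

### Proof of Theorem 1(d)

For $\alpha\in\Gamma(A)$, let $\alpha^i$ be its pullback to the $i$-th summand of $A_n$. Let $\hat\alpha_n$ be contraction with $\sum_i\alpha^i$.

A multiplicative vector field $X$ is an infinitesimal automorphism of $G$, and hence of each $A_n$. It acts on $G_n$ with components $X(g_{ij})$, and on sections by $\alpha^i\mapsto(D_X\alpha)^i$, where $D_X\alpha=[X,\overrightarrow\alpha]|_M$. Let $\hat X_n$ be the dual $\Delta$-linear derivation of $\mathcal C_n$.

Both families are related under all the $\pi_I$, so they lie in $\mathcal T$. The Cartan identities give
$$[Q,\hat X]=0,\qquad[Q,\hat\alpha]=(\overrightarrow\alpha+\overleftarrow\alpha)^{\wedge},$$
$$[\hat X,\hat Y]=[X,Y]^{\wedge},\qquad[\hat X,\hat\alpha]=(D_X\alpha)^{\wedge},\qquad[\hat\alpha,\hat\beta]=0.$$
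So we have a dgla morphism $\mathfrak X_m^\bullet(G)\to\mathcal T$. It is linear over $C^\infty(M)^G$, because the vector fields $\overrightarrow\alpha$ kill invariant functions.

By (7), $\Phi\hat\alpha=\alpha$ and $\Phi\hat X=X$. The complex $\mathfrak X_m^\bullet(G)$ is the truncation of $C_{\rm def}(G)[1]$ in degrees $\le0$ [HOW, §3.2]. Hence the morphism is an isomorphism on $H^k$ for $k\le0$.

For functions, choose a smooth $\psi:[0,\infty]\to[0,1]$ equal to 0 on $[0,\frac12]$ and to 1 on $[1,\infty]$. On $\Delta^n$ put
$$\mu_i=\prod_j\psi(u_i/u_j),\qquad\lambda_i=\mu_i\Big/\sum_j\mu_j,$$
with $\mu_i=0$ where $u_i=0$. Near a point with support $S$, the function $\lambda_i$ vanishes if $i\notin S$. If $i\in S$, it is the pullback of the corresponding function on $\Delta^S$.

For a multiplicative function $\phi$, put $\omega_\phi=d\phi|_A$ and $\theta_i=x_i^*\omega_\phi$. Then $Q(\phi(g_{ij}))=\theta_i-\theta_j$. For $f\in C^\infty(M)$ and such $\phi$, define
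$$\hat f_n=\sum_i\lambda_i\,f(x_i),\qquad \hat\phi_n=\theta_v-Q\Big(\sum_i\lambda_i\,\phi(g_{vi})\Big).$$
The second expression is independent of $v$, because $\phi(g_{vi})-\phi(g_{wi})=\phi(g_{vw})$. Taking $v\in S(z)$ shows that $\hat\phi\in\mathcal O$, and clearly $\hat f\in\mathcal O$.

Substitution gives $Q\hat\phi=0$ and $Q\hat f=(t^*f-s^*f)^{\wedge}$. It also gives
$$\hat\alpha(\hat f)=0,\qquad\hat\alpha(\hat\phi)=(\omega_\phi(\alpha))^{\wedge},\qquad\hat X(\hat f)=(X_Mf)^{\wedge},\qquad\hat X(\hat\phi)=(X\phi)^{\wedge},$$
where $X_M$ is the base vector field of $X$. This is the action of [HOW].

Finally, $\Psi\hat f=f$ and $\Psi\hat\phi=-\phi$. The sign appears because $d_0^*-d_1^*=s^*-t^*$. So the map is an isomorphism on $H^0$ and $H^1$. ∎

### Proof of Theorem 1(e)

We have $\mathcal C_0(Z_0)=C(A)$. Define $\operatorname{res}$ by taking the component $n=0$. It preserves all operations. It sends $\hat f,\hat\phi,\hat\alpha,\hat X$ to $f$, $\omega_\phi$, contraction with $\alpha$, and the dual of $D_X$. These are the van Est maps of [HOW].

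We use the following consequence of the main theorem of [SV] and its proof. Let $W$ be a Lie algebroid, and let $p$ be a surjective submersion onto its base. Every cocycle in $\operatorname{Der}C(W)$ lifts to a related cocycle in $\operatorname{Der}C(p^!W)$. This gives a well-defined map on cohomology, which is an isomorphism in degrees $k<\ell$ if the fibres of $p$ are $\ell$-connected.

By (1), $A_{n+1}=d_i^!A_n$, and the fibres of $d_i$ are source fibres. Put $V^{n,k}=H^k(\operatorname{Der}C(A_n))$. We obtain maps $\tau_i:V^{n,k}\to V^{n+1,k}$ with $\tau_j\tau_i=\tau_i\tau_{j-1}$ for $i<j$. They are isomorphisms for $k<\ell$.

By Lemmas 5 and 6, the spectral sequence of $F^\bullet\mathcal T$ has first page $V^{n,k}$. It converges, because the filtration is complete and $V^{n,k}=0$ for $k<-1$.

To compute the first differential, represent a class by $\xi_n=\nu\,c$. Here $c\in\operatorname{Der}C(A_n)$ is a cocycle, and $\nu$ is an $n$-form of integral 1 with compact support in the open simplex. Choose cocycles $c_i$ lifting $c$ along $d_i$, and a function $\chi$ equal to 1 near 0 and to 0 near 1. An extension to the next level is
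$$\xi_{n+1}=\sum_i\chi(u_i)\,\big(\pi^*_{[n+1]\setminus\{i\}}\nu\big)\,c_i ,$$
since the $i$-th term vanishes near every facet other than $u_i=0$. The vector field $[Q,\xi_{n+1}]$ vanishes near the boundary, and its integral is $\sum_i(-1)^ic_i$ by Stokes' theorem. So the first differential is $\sum_i(-1)^i\tau_i$.

Let $k<\ell$. The identities $\tau_{i+1}\tau_i=\tau_i\tau_i$ show that all the $\tau_i$ agree on $V^{n,k}$ for $n\ge1$. Then $\tau_2\tau_0=\tau_0\tau_1$ gives the same for $n=0$. The differentials in row $k$ are thus alternately zero and invertible, starting with zero. On the second page these rows are concentrated in $n=0$, where they equal $V^{0,k}$. Hence the edge map $\operatorname{res}$ is an isomorphism on $H^k$ for $k<\ell$. ∎

## 8. Deformations: proof of Theorem 3

A smooth deformation of $G$ is a Lie groupoid $\widetilde G\rightrightarrows\widetilde M$ with an invariant submersion $\epsilon$ from $\widetilde M$ to an open interval around 0, whose fibre over 0 is $G$. Its deformation class is $\kappa=[(\delta X)|_G]$, where $X\in C^1_{\rm def}(\widetilde G)$ is any $s$-projectable vector field with $X(\epsilon)=1$ [CMS, §5].

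Regard $\epsilon$ as a closed element of $\mathcal O^0(\widetilde G)$. There is a $\zeta\in\mathcal T^0(\widetilde G)$ with $\zeta(\epsilon)=1$. To construct it, follow Lemma 4, but on each interior use a $\Delta$-linear vector field of degree 0 that sends $\epsilon$ to 1. The local solutions at the boundary automatically send $\epsilon$ to 1, because $\epsilon$ is pulled back by $\pi_S$.

Put $Q_k=\operatorname{ad}_\zeta^kQ$. By induction, each $Q_k$ kills $\epsilon$, so it restricts to the fibre $\epsilon=0$. For $k\ge1$ this restriction lies in $\mathcal T^1(G)$. Applying $\operatorname{ad}_\zeta^N$ to $[Q,Q]=0$ gives
$$\sum_k\binom Nk[Q_k,Q_{N-k}]=0 .$$
Therefore
$$\gamma=\sum_{k\ge1}\frac{\hbar^k}{k!}\,Q_k|_G\qquad\text{satisfies}\qquad[Q,\gamma]+\tfrac12[\gamma,\gamma]=0 .$$

By (7), $X=\Phi(\zeta)$ is an $s$-projectable vector field with $X(\epsilon)=1$. Moreover,
$$\Phi(Q_1)=-\Phi([Q,\zeta])=-\partial X=\delta X .$$
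Formula (7) commutes with restriction to $\epsilon=0$, so $Q_1|_G$ represents $\kappa$. The case $N=2$ reads $[Q_1,Q_1]=-[Q,Q_2]$. Hence $[\kappa,\kappa]=0$. ∎

**Example.** Let $G=V$ be a vector group. By Theorem 1(e), $\mathcal T(V)$ is quasi-isomorphic as a dgla to $\operatorname{Der}(\Lambda V^*)=\Lambda V^*\otimes V$, with zero differential and the Nijenhuis–Richardson bracket. A class $\kappa\in H^2_{\rm def}(V)\cong\Lambda^2V^*\otimes V$ satisfies $[\kappa,\kappa]=0$ exactly when it obeys the Jacobi identity. For $\dim V\ge3$ there are therefore classes that come from no deformation. The two-term dgla of [HOW] sees only $V\oplus\mathfrak{gl}(V)$.
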